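\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\B}{\mathcal B}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent{\sl #1 Step.}}

\begin{document}

\title{Magnetic Pseudodifferential Operators\\ with Rough Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Calder\'on--Vaillancourt theorem for the gauge covariant Weyl calculus in $\R^n$ is known for magnetic fields that are bounded together with all their derivatives. We show that the exact number of bounded derivatives needed is $\lfloor n/2\rfloor-1$. In particular, boundedness of the field is sufficient in dimensions two and three, and is not sufficient in any higher dimension. More generally, for every integer $k\ge0$ and every $1<p\le\infty$, we decide whether the theorem holds for all fields that are locally uniformly of class $W^{k,p}$. For $p\le2$ we also determine the optimal real index: the theorem holds for fields of class $W^{s,p}$ if and only if $s>(n-1)/p-1$. The operator norm depends polynomially on the norm of the field. The counterexamples are smooth, and the growth of their derivatives can be made arbitrarily slow.
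\end{abstract}

\section*{Introduction}

The Weyl calculus can be adapted to a magnetic field $B=dA$ in $\R^n$ without losing gauge covariance. The rule, which goes back to \cite{KO} and \cite{MP}, is to multiply the Weyl kernel of a symbol $f$ by the exponential of the circulation of the vector potential:
\begin{equation}\label{OpA}
[\Op^A(f)u](x)=(2\pi)^{-n}\iint dy\,d\xi\;e^{i(x-y)\cdot\xi}\,e^{-i\int_{[x,y]}A}\,f\Big(\frac{x+y}2,\xi\Big)u(y).
\end{equation}
The pseudodifferential theory of this quantization is due to Iftimie, M\u antoiu and Purice \cite{IMP}. Its basic estimate, Theorem 3.1 of that article, is the magnetic counterpart of the theorem of Calder\'on and Vaillancourt \cite{CV}. It states that $\Op^A(f)$ is bounded in $L^2(\R^n)$ for $f\in S^0_{\rho,\rho}$, $0\le\rho<1$, provided that $B$ and all its derivatives are bounded. The authors single out this hypothesis as the limit of their method.

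The theorem has since been reproved by means of generalized matrices and magnetic Gabor frames (\cite{CGSS}, \cite{CHP}). It has been extended to other symbol classes and quantizations in \cite{Th}, to modulation spaces in \cite{FW}, and recently, for $\rho>0$, to $L^q$ spaces in \cite{NPT}. These works keep the same hypothesis on $B$. Smooth fields of polynomial growth are allowed in \cite{BB}, but with a condition of another type on the symbol. The proofs of the estimate for H\"ormander classes use finitely many derivatives of the flux of $B$; the one in \cite{IMP} uses more than $2n$.

The minimal regularity of the \emph{symbol} in the Calder\'on--Vaillancourt theorem is a classical subject, see \cite{Co}. Here we ask the corresponding question for the \emph{field}. Formula (\ref{OpA}) contains no derivative of $B$, so the statement one would most like to have is that a bound on the field strength suffices. We shall see that this is true precisely in the physical dimensions $n\le3$.

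Let $W^{s,p}_\ul$ be the space of distributions that belong to $W^{s,p}$ on unit balls, uniformly in the ball. Let us say that this space is \emph{admissible} if $\Op^A(f)$ is bounded whenever $dA\in W^{s,p}_\ul$, $f\in S^0_{\rho,\rho}$ and $0\le\rho<1$. Our conclusions (Theorems \ref{main} and \ref{sharp}) give two complete answers.

\medskip\noindent
{\it 1. The range $1<p\le2$.} For real $s$, the space $W^{s,p}_\ul$ is admissible if and only if
$$s>\frac{n-1}p-1.$$

\noindent
{\it 2. The range $2<p\le\infty$.} For an integer $k\ge0$, the space $W^{k,p}_\ul$ is admissible if and only if
$$k\ge\Big\lfloor\frac n2\Big\rfloor-1.$$

Thus every $L^p_\ul$, $p>1$, is admissible in the plane. In $\R^3$ the condition is $p>2$, and for $n\ge4$ not even $L^\infty$ is admissible. We do not determine the optimal non-integer index when $p>2$; see Remark \ref{open}.

Let us describe the content of the article and the origin of the tools.

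After fixing notations, we collect in Section 1 some facts on rough potentials and Schur multipliers. The idea of localizing to cubes, on which a smooth phase is a multiplier by Fourier expansion, is also used in \cite{NPT}.

In Section 2 we estimate the circulation as a Schur multiplier. A decomposition of $A$ into plane waves turns it into a superposition of divided differences. These are treated in the spirit of the theory of double operator integrals \cite{BS} and of Peller's theorem on operator Lipschitz functions \cite{Pe}. This suffices for $p\le2$.

Section 3 contains the additional argument needed for $p>2$ in odd dimensions, in particular for bounded fields in $\R^3$. The part of (\ref{OpA}) that is linear in $A$ has the form of the commutators of Christ and Journ\'e (\cite{CJ}, \cite{SSS}), but our kernels are not of Calder\'on--Zygmund type. We gain a small power of the frequency over the multiplier bound by combining two incidence estimates, one in momentum space and one in position space. The second is close to Drury's multilinear treatment of the Radon transform \cite{Dr}.

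The boundedness theorem is proved in Section 4.

Section 5 is devoted to counterexamples. They are built from Rudin--Shapiro polynomials \cite{Ru} and from quadratic exponential sums, whose fourth moment is computed by a familiar counting argument (cf. \cite{Bo}).

\section*{Notations and conventions}

We set $\X=\R^n$, $n\ge2$, and
$$\nu:=(n-1)/2.$$
$U$ is the open unit ball and $S$ the unit sphere. For a line $\ell$, the \emph{tube} $T_r(\ell)$ is $\{x\in U\mid\dist(x,\ell)\le r\}$. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)dx$. The notation $a\lesssim b$ means $a\le Cb$, with $C$ depending only on the dimension and on fixed exponents. The letter $c$ denotes exponents of the same nature.

The space $S^0_{\rho,\rho}$ is defined by the seminorms
$$|f|_{\rho,l}:=\max_{|\alpha|+|\beta|\le l}\ \sup_{x,\xi}\ \langle\xi\rangle^{\rho(|\beta|-|\alpha|)}|\partial_x^\alpha\partial_\xi^\beta f(x,\xi)|.$$
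It contains $S^0_{\rho',\rho}$ for $\rho\le\rho'\le1$, so our positive results cover these classes too. We call a symbol \emph{truncated} if it vanishes for large $|\xi|$.

For $1<p<\infty$ and $s\in\R$, $W^{s,p}$ is the Bessel potential space. For $p=\infty$ we only allow integers $s\ge0$. Fixing $\chi\in C_0^\infty(\X)$ equal to $1$ on $U$, we norm $W^{s,p}_\ul$ by
$$\|B\|_{s,p}:=\sup_z\|\chi(\cdot-z)B\|_{W^{s,p}}.$$
These spaces decrease when $s$ or $p$ increases.

For a kernel $K$, $\|K\|_{\B(E,F)}$ is the norm of the associated operator $L^2(F)\to L^2(E)$, and $\B(E):=\B(E,E)$. The trace norm is $\|\cdot\|_{\B_1}$.

A function \emph{has frequency} $N$ if its spectrum lies in $\{N/C_0\le|\xi|\le C_0N\}$. The constant $C_0$ will be enlarged finitely many times, and implicit constants may depend on it. Such a function $A$ equals $\psi_N*A$, where $\psi_N=N^n\psi(N\cdot)$ and $\hat\psi$ is smooth and supported in a larger annulus. For $H>0$, its \emph{splitting at height} $H$ is
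$$A=A^\flat+A^\sharp,\qquad A^\flat:=\psi_N*(A1_{|A|\le H}),\quad A^\sharp:=\psi_N*(A1_{|A|>H}).$$
Both terms have frequency $N$ and all their $L^q$ norms are $\lesssim\|A\|_q$. Moreover
\begin{equation}\label{split}
\|A^\flat\|_q\lesssim H^{1-p/q}\|A\|_p^{p/q}\ \ (q\ge p),\qquad
\|A^\sharp\|_q\lesssim H^{1-p/q}\|A\|_p^{p/q}\ \ (q\le p).
\end{equation}
The same construction applies in the variable $t$ to functions $G(\omega,t)$ on $S\times\R$ whose spectrum in $t$ lies in $[N/C_0,C_0N]$.

\section{Preliminaries}

\subsection{The magnetic field}

A vector potential is a real $1$-form $A$ with components in $L^1_{\rm loc}(\X)$, and $B=dA$ is taken in the sense of distributions. In linear estimates $A$ may be complex. We set
$$\Gamma^A(x,y):=\int_0^1dt\;(y-x)\cdot A(x+t(y-x)),\qquad\Lambda^A:=e^{-i\Gamma^A}.$$
For a ball $V$ we have $\|\Gamma^A\|_{L^1(V\times V)}\le C_V\|A\|_{L^1(V)}$. To see this, fix $t$ and integrate first in the variable whose coefficient is at least $1/2$. Hence $\Lambda^A$ is defined almost everywhere.

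If $dA=dA'$ in $V$, then $A-A'=d\varphi$ with $\varphi\in W^{1,1}(V)$ real. By regularization,
\begin{equation}\label{gauge}
\Lambda^A(x,y)=e^{i\varphi(x)}\Lambda^{A'}(x,y)e^{-i\varphi(y)}\quad\text{a.e. in }V\times V.
\end{equation}

\begin{lemma}\label{localgauge}
Let $1<p<\infty$ and let $B\in W^{s,p}_\ul$ be a real closed $2$-form. There is a real $A'$, supported in $2U$, such that $dA'=B$ in $U$ and $\|A'\|_{W^{s+1,p}}\lesssim\|B\|_{s,p}$.
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(4U)$ equal to $1$ on $3U$, and let $E$ be the standard fundamental solution of $-\Delta=dd^*+d^*d$. Then
$$\chi B=d\,[d^*E*(\chi B)]+d^*E*(d\chi\wedge B).$$
By elliptic regularity, the form in square brackets satisfies the required estimate locally. The last term is closed and smooth in $3U$, and each of its derivatives is $\lesssim\|B\|_{s,p}$ on $2U$. The Poincar\'e formula gives it a potential with the same bounds. We add the two potentials and cut off.
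\end{proof}

\subsection{The magnetic functional calculus}

The Weyl kernel of $f$ is
$$K_f(x,y):=(2\pi)^{-n}\int d\xi\;e^{i(x-y)\cdot\xi}f\Big(\frac{x+y}2,\xi\Big).$$
We shall use the classical Calder\'on--Vaillancourt theorem (\cite{CV}; \cite{Ho}, Theorem 18.6.3). For $0\le\rho<1$ there is an $l$ such that
\begin{equation}\label{CV0}
\|K_f\|_{\B(\X)}\lesssim|f|_{\rho,l}.
\end{equation}

If $f\in S^0_{\rho,\rho}$ is truncated, $K_f$ is a bounded function that decays rapidly in $x-y$. Then $\Op^A(f)$ is simply the operator with kernel $\Lambda^AK_f$. For general $f$ we set $f_\epsilon(x,\xi):=\chi(\epsilon\xi)f(x,\xi)$; this family is bounded in $S^0_{\rho,\rho}$. We define $\Op^A(f)$ as the weak limit of $\Op^A(f_\epsilon)$ for $\epsilon\to0$. The existence of the limit will be part of Theorem \ref{main}. For smooth $A$ and test functions, this is the usual meaning of (\ref{OpA}).

The change of variables $x\mapsto z+Rx$ gives a unitary equivalence between $\Op^A(f)$ and $\Op^{A^R}(f^R)$, where
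\begin{equation}\label{dil}
A^R(x):=RA(z+Rx),\qquad f^R(x,\xi):=f(z+Rx,\xi/R).
\end{equation}

\subsection{Schur multipliers}

For $m\in L^\infty(E\times F)$, let $\|m\|_{\M(E,F)}$ be the best constant $C$ in
$$\|mK\|_{\B(E,F)}\le C\|K\|_{\B(E,F)},\qquad K\in L^2(E\times F),$$
where $mK$ is the pointwise product. We write $\M(E):=\M(E,E)$. This norm is submultiplicative, so $\|e^{im}\|_\M\le e^{\|m\|_\M}$. The norm of $a(x)b(y)$ is at most $\|a\|_\infty\|b\|_\infty$. By trace duality,
\begin{equation}\label{trace}
\|m\|_{\M(E,F)}=\sup\|u(x)m(x,y)v(y)\|_{\B_1},
\end{equation}
the supremum being over unit vectors $u\in L^2(E)$, $v\in L^2(F)$.

\begin{lemma}\label{schur}
\begin{enumerate}
\item[a)] Let $m_j$ be supported in $E_j\times F_j$. If no point lies in more than $C$ of the sets $E_j$, or in more than $C$ of the sets $F_j$, then $\|\sum m_j\|_\M\le C\sup\|m_j\|_\M$.
\item[b)] Let $E$ be contained in the image of the unit cube under an invertible affine map $a$. If the derivatives of order $\le n+1$ of $m(a(\cdot),y)$ are bounded by $1$ on the cube for all $y\in F$, then $\|m\|_{\M(E,F)}\lesssim1$.
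\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from (\ref{trace}) and the Cauchy--Schwarz inequality. For b), apply a linear extension operator to $m(a(\cdot),y)$ and expand in a Fourier series on a larger cube. The coefficient of index $j\in\Z^n$ is $O(\langle j\rangle^{-n-1})$, uniformly in $y$.
\end{proof}

Let $Q$ be a cube of side $r$ and $Q'=Q+rm$, where $m\in\Z^n$ and $|m_j|=\max_i|m_i|\ge2$. We have $(x_j-y_j)^LK_f=i^LK_{\partial_{\xi_j}^Lf}$, and Lemma \ref{schur} b) applies to $(x_j-y_j)^{-L}$. Hence, for truncated $f$ and every $L$,
\begin{equation}\label{offdiag}
\|\Lambda^AK_f\|_{\B(Q,Q')}\le C_L(r|m|)^{-L}\|\Lambda^AK_{\partial^L_{\xi_j}f}\|_{\B(Q,Q')}.
\end{equation}

\section{The circulation as a Schur multiplier}

In this section we bound $\Gamma^A$ for a potential of frequency $N$ in terms of $\|A\|_p$.

\subsection{Plane waves}

Let $N>0$, and let $G\in L^2(S\times\R;\mathbb C^n)$ have spectrum in $[N/C_0,C_0N]$ in the second variable. We put
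$$A_G(x):=\int_Sd\omega\;(\partial_tG)(\omega,\omega\cdot x).$$
Every $A\in L^2$ of frequency $N$ has this form. Indeed, Fourier inversion in polar coordinates allows us to take $G(\omega,t)=-i(2\pi)^{-n}\int_0^\infty\hat A(\sigma\omega)e^{i\sigma t}\sigma^{n-2}d\sigma$, and Plancherel's theorem gives
\begin{equation}\label{Gnorm}
\|G\|_2\lesssim N^{\nu-1}\|A\|_2.
\end{equation}
The function $G$ is entire in $t$. Its translate $\tilde G(\omega,t):=G(\omega,t-i/N)$ is the convolution of $G$ with a kernel of $L^1$ norm $\lesssim1$, so $\|\tilde G\|_q\lesssim\|G\|_q$ for all $q$.

Set $P(t):=N/(1+N^2t^2)$. Then $P*P\lesssim P$ and $\int_SP(\omega\cdot w)d\omega\lesssim|w|^{-1}$. For $u,v\in L^2$ with bounded supports, let $d\mu_u:=|u|^2dx$, $d\mu_v:=|v|^2dy$ and
$$\gamma(\omega,t):=\iint|x-y|^2P(\omega\cdot x-t)P(\omega\cdot y-t)\,d\mu_u(x)\,d\mu_v(y).$$

\begin{lemma}\label{plane}
We have
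$$\|u(x)\Gamma^{A_G}(x,y)v(y)\|_{\B_1}\lesssim N\int_S\int_\R d\omega\,dt\;|\tilde G|\,\gamma^{1/2}.$$
\end{lemma}

\begin{proof}
The mean of $\partial_tG(\omega,\cdot)$ between $\omega\cdot x$ and $\omega\cdot y$ is a divided difference of $G(\omega,\cdot)$. This function belongs to the Hardy space of the half-plane $\operatorname{Im}t>-1/N$, so Cauchy's formula gives
$$\Gamma^{A_G}(x,y)=\frac1{2\pi i}\int_S\int_\R d\omega\,dt\;\frac{(y-x)\cdot\tilde G(\omega,t)}{(t-i/N-\omega\cdot x)(t-i/N-\omega\cdot y)}.$$
For fixed $(\omega,t)$, the integrand multiplied by $u(x)v(y)$ is a kernel of rank at most two. Its trace norm is thus at most $\sqrt2$ times its Hilbert--Schmidt norm, and the latter is at most $N|\tilde G|\gamma^{1/2}$.
\end{proof}

\begin{corollary}\label{L2}
If $A$ has frequency $N>0$ and $|x-y|\le d$ on $E\times F$, then
$$\|\Gamma^A\|_{\M(E,F)}\lesssim d^{1/2}N^\nu\|A\|_2.$$
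\end{corollary}

\begin{proof}
For unit vectors, $\iint\gamma\,d\omega\,dt\lesssim\iint|x-y|\,d\mu_ud\mu_v\le d$. Use the Cauchy--Schwarz inequality in Lemma \ref{plane}, together with (\ref{Gnorm}) and (\ref{trace}).
\end{proof}

\subsection{Other Lebesgue exponents}

\begin{lemma}\label{tube}
Let $A$ have frequency $N\ge1$, let $1/N\le r\le1$ and $2\le p\le\infty$. For every line $\ell$,
$$\|\Gamma^A\|_{\M(T_r(\ell))}\lesssim N^\nu r^{(n-1)(1/2-1/p)}\|A\|_p.$$
\end{lemma}

\begin{proof}
The tube is convex. We may thus replace $A$ by $\varphi A$, where $\varphi=1$ on the tube, $\varphi$ is supported in a set of measure $\lesssim r^{n-1}$, and $|\partial^\alpha\varphi|\lesssim N^{|\alpha|}$. Set $h:=r^{(n-1)(1/2-1/p)}\|A\|_p$. The inequalities of H\"older and Bernstein give $\|\partial^\alpha(\varphi A)\|_2\lesssim N^{|\alpha|}h$. The Littlewood--Paley piece of $\varphi A$ of frequency $M\in2^\Z$ therefore has $L^2$ norm $\lesssim\min\{1,(N/M)^n\}h$. Apply Corollary \ref{L2} and sum over $M$.
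\end{proof}

\begin{lemma}\label{Lp}
If $A$ has frequency $N\ge2$ and $1\le p\le2$, then
$$\|\Gamma^A\|_{\M(U)}\lesssim N^{(n-1)/p}\log N\;\|A\|_p.$$
\end{lemma}

\begin{proof}
It is enough to treat $p=1$. Indeed, if $\|A\|_p=1$, we split $A$ at height $N^{(n-1)/p}$ and use (\ref{split}), with Corollary \ref{L2} for $A^\flat$ and the case $p=1$ for $A^\sharp$.

A partition of unity gives $A=\sum c_m\phi_m$, where $\phi_m$ is supported in a ball of radius $1/N$ and $|\partial^\alpha\phi_m|\le N^{|\alpha|}$ for $|\alpha|\le n+1$. By the embedding $W^{n,1}\subset L^\infty$ and Bernstein's inequality, $\sum|c_m|\lesssim N^n\|A\|_1$. We claim that $\|\Gamma^{\phi_m}\|_{\M(U)}\lesssim N^{-1}\log N$. After a translation and a dilation, this becomes
$$\|\Gamma^\phi\|_{\M(3NU)}\lesssim\log N$$
for $\phi$ supported in the closed unit ball, with $\|\phi\|_{C^{n+1}}\le1$.

Fix a large constant $r_0$. Decompose the ball $3NU$ into $r_0U$ and dyadic shells. Since $\Gamma^\phi$ is antisymmetric, it suffices to bound its multiplier norm by a constant on $r_0U\times\X$ and on
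$$\{r\le|x|<2r\}\times\{|y|\ge r\},\qquad r\ge r_0.$$
A segment meets the support of $\phi$ in a set of length at most $2$. Hence the $x$-derivatives of $\Gamma^\phi$ of order $\le n+1$ are bounded, and Lemma \ref{schur} b) settles the first set.

On the second set, $\Gamma^\phi(x,y)\neq0$ implies that $y/|y|$ is within $O(1/r)$ of $-x/|x|$. We cut the shell into sectors of aperture $1/r$. By Lemma \ref{schur} a) and a rotation, we are reduced to
$$x=(-rd,x'),\quad\tfrac12\le d\le2,\quad|x'|\lesssim1,\qquad y_1\ge r/2,\quad|y'|\lesssim y_1/r.$$
With the slope $\varsigma:=(y'-x')/(y_1+rd)$, we have there
$$\Gamma^\phi(x,y)=\int_{-1}^1dt\;(\phi_1+\varsigma\cdot\phi')\big(t,x'+(t+rd)\varsigma\big).$$
The function $r\varsigma$ and all its derivatives in $(d,x')$ are bounded, uniformly in $y$ and $r$. So Lemma \ref{schur} b) applies again.
\end{proof}

\section{A gain for pseudodifferential kernels}

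Corollary \ref{L2} concerns the product of $\Gamma^A$ with an arbitrary bounded operator. For Weyl kernels and $p>2$ one can do better.

\begin{proposition}\label{gain}
Let $n\ge3$ and $2<p\le\infty$. There is $\kappa=\kappa(n,p)>0$ with the following property. For every $\rho\in[0,1)$ there is an $l$ such that
$$\|\Gamma^AK_f\|_{\B(U)}\lesssim N^{\nu-\kappa}(\|A\|_2+\|A\|_p)\,|f|_{\rho,l}$$
for all $A$ of frequency $N\ge2$ and all truncated $f\in S^0_{\rho,\rho}$.
\end{proposition}

We need two lemmas. In both, $n\ge3$, $N\ge2$, and $f\in C_0^\infty(\R^n)$ depends only on $\xi$, with $\|f\|_{C^1}\le1$. Thus $K_f(x,y)=\check f(x-y)$ has operator norm at most $1$. For such $f$, the operator with kernel $\Gamma^AK_f$ acts on exponentials as follows when $A(x)=a\,e^{i\zeta\cdot x}$:
\begin{equation}\label{fourier}
e^{i\xi\cdot x}\ \longmapsto\ -i\,e^{i(\xi+\zeta)\cdot x}\int_0^1dt\;a\cdot\nabla f(\xi+t\zeta).
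\end{equation}

\subsection{An estimate in momentum space}

\begin{lemma}\label{flat}
If $G$ is as in Subsection 2.1 and is bounded, then
$$\|\Gamma^{A_G}K_f\|_{\B(\X)}\lesssim N^{1/2}\log N\;\|G\|_\infty.$$
\end{lemma}

\begin{proof}
Let $T$ be this operator. Partition momentum space into cubes whose side is a small multiple of $N$. By (\ref{fourier}), each cube interacts with boundedly many others, all at distance comparable to $N$. So it suffices to estimate $(Tv,u)$ for unit vectors with spectra in two such cubes.

Translating $f$, we may assume that both cubes lie in a ball $\{|\xi|\le CN\}$. Only the values of $\nabla f$ in this ball matter, so we may cut off $f$ at scale $N$. Then
\begin{equation}\label{H1}
\int\langle w\rangle^2|\check f(w)|^2dw\lesssim N^n.
\end{equation}

Write $T=\int_ST_\omega\,d\omega$, according to the definition of $A_G$. In the momentum representation, $T_\omega$ acts separately on the lines $\ell=\zeta+\R\omega$, $\zeta\perp\omega$. By (\ref{fourier}), its kernel on $\ell$ is
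$$(2\pi)^{-1}\hat G(\omega,\tau-\tau')\cdot\big(\Phi_\ell(\tau)-\Phi_\ell(\tau')\big),\qquad\Phi_\ell(\tau):=\int_0^\tau d\sigma\;\nabla f(\zeta+\sigma\omega).$$
This is a sum of $n$ commutators, of total norm $\lesssim\|G\|_\infty\|\Phi_\ell\|_\infty$. With $d\ell:=d\zeta\,d\omega$, we get
\begin{equation}\label{CS}
|(Tv,u)|\lesssim\|G\|_\infty\Big(\int\|\Phi_\ell\|_\infty^2d\ell\Big)^{1/2}\Big(\int\|\hat u\|^2_{L^2(\ell)}\|\hat v\|^2_{L^2(\ell)}d\ell\Big)^{1/2}.
\end{equation}
In polar coordinates, the last integral equals
$$2\iint|\hat u(\xi)|^2|\hat v(\xi')|^2|\xi-\xi'|^{1-n}d\xi\,d\xi'\lesssim N^{1-n}.$$

For the other integral, let $h_\ell$ be the inverse Fourier transform of $\sigma\mapsto\nabla f(\zeta+\sigma\omega)$, and let $m(t):=\min\{N,1/|t|\}$. Only $|\tau|\lesssim N$ matters in $\|\Phi_\ell\|_\infty$, hence
$$\|\Phi_\ell\|_\infty^2\lesssim\Big(\int m|h_\ell|\,dt\Big)^2\lesssim\log N\int m(t)\langle t\rangle|h_\ell(t)|^2dt.$$
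Plancherel's theorem in $\zeta$ gives
$$\int\|\Phi_\ell\|_\infty^2d\ell\lesssim\log N\int dw\;|w|^2|\check f(w)|^2\int_Sd\omega\;m(\omega\cdot w)\langle\omega\cdot w\rangle.$$
The inner integral is $\lesssim1+|w|^{-1}\log(2+N|w|)$. By (\ref{H1}), the whole expression is $\lesssim N^n\log^2N$. Inserting both bounds in (\ref{CS}) proves the lemma.
\end{proof}

\subsection{An estimate in position space}

For $u,v\in L^2(U)$ we set
$$I(u,v):=\iint u(x)\Gamma^A(x,y)K_f(x,y)v(y)\,dx\,dy.$$
The concentration of $u$ near a line $\ell$ is measured by
$$e_u(\ell):=\int\min\{N,\dist(x,\ell)^{-1}\}\,d\mu_u(x).$$

\begin{lemma}\label{peak}
Let $A$ have frequency $N$ and $\|A\|_2\le1$. Let $u,v$ have norm at most $1$ and vanish outside $E,F\subset U$, respectively. Suppose that $e_u(\ell)\le a$ and $e_v(\ell)\le b$ for every line joining a point of $E$ to a different point of $F$. Then
$$|I(u,v)|\lesssim N^\nu\log N\;(ab/N)^{1/8}.$$
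\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{gamma}
\iint\gamma^{3/2}d\omega\,dt\lesssim(ab)^{1/2}.
\end{equation}
Let $R_u(\omega,t):=\int P(\omega\cdot x-t)d\mu_u(x)$. Since $\gamma\le4R_uR_v$, we have $\gamma^{3/2}\le2(\gamma R_u)^{1/2}(\gamma R_v)^{1/2}$. By symmetry it is enough to show that $\iint\gamma R_u\lesssim a$.

The inequality $P(t)P(t')\le4P(t-t')(P(t)+P(t'))$ shows that
\begin{multline*}
\int dt\;P(\omega\cdot x-t)P(\omega\cdot y-t)P(\omega\cdot z-t)\\
\lesssim P(\omega\cdot(x-y))\big[P(\omega\cdot(x-z))+P(\omega\cdot(y-z))\big].
\end{multline*}
If $w'$ is at distance $h$ from $\R w$, then
$$\int_SP(\omega\cdot w)P(\omega\cdot w')d\omega\lesssim\int_{|\xi|\le2}P(\xi\cdot w)P(\xi\cdot w')d\xi\lesssim|w|^{-1}\min\{N,h^{-1}\}.$$
The first inequality holds because $P(t)\lesssim P(\tau t)$ for $1\le\tau\le2$. For the second, take coordinates in which $w=|w|e_1$ and $w'=te_1+he_2$, and integrate in $\xi_2$, then in $\xi_1$. Denoting by $\ell_{xy}$ the line through $x$ and $y$, we conclude that
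$$\iint\gamma R_u\,d\omega\,dt\lesssim\iint|x-y|\,e_u(\ell_{xy})\,d\mu_u(x)d\mu_v(y)\lesssim a.$$
This proves (\ref{gamma}).

Now write $A=A_G$ with (\ref{Gnorm}), and split $G$ at height $\lambda N^{\nu-1}$. By (\ref{split}),
$$\|G^\flat\|_\infty\lesssim\lambda N^{\nu-1},\qquad\|G^\sharp\|_{3/2}\lesssim\lambda^{-1/3}N^{\nu-1}.$$
We apply Lemma \ref{flat} to $G^\flat$. To $G^\sharp$ we apply Lemma \ref{plane}, H\"older's inequality and (\ref{gamma}). The result is
$$|I(u,v)|\lesssim N^\nu\big(\lambda N^{-1/2}\log N+\lambda^{-1/3}(ab)^{1/6}\big).$$
Choose $\lambda=N^{3/8}(ab)^{1/8}$.
\end{proof}

\subsection{Proof of Proposition \ref{gain}}

By Corollary \ref{L2} and (\ref{CV0}), we may assume that $N$ is large. In the first three steps we suppose that $\|A\|_2+\|A\|_\infty\le1$. We fix
$$\epsilon:=1/4000,\qquad D:=N^{1+2\epsilon},\qquad\theta:=N^{-2/5},\qquad\theta':=N^{-1/10}.$$

\step{1-st} Let $f$ be as in the two lemmas, and let $u,v\in L^2(U)$ have norm at most $1$. We prove that
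\begin{equation}\label{conv}
|I(u,v)|\lesssim N^{\nu-\epsilon}\log N.
\end{equation}

Partition $\X$ into cubes $Q$ of side $1/N$. At most $N^{2\nu-2\epsilon}$ of them satisfy $\mu_u(Q)>DN^{-n}$. Bernstein's inequality and Lemma \ref{schur} b) give $\|\Gamma^A\|_{\M(Q\cap U,U)}\lesssim1$. The part of $u$ carried by these cubes therefore contributes
$$\lesssim\sum\mu_u(Q)^{1/2}\le N^{\nu-\epsilon}.$$
We remove it, and then do the same for $v$. From now on both measures give mass at most $DN^{-n}$ to each cube.

As $n\ge3$, every tube of radius $h\ge1/N$ now has mass $\lesssim Dh^2$. Summing over dyadic values of $h$, we obtain $e_v(\ell)\lesssim D^{1/2}$ for every line. In the same way, for $E\subset U$,
$$\mu_u(E\cap T_\theta(\ell))\le t\quad\Longrightarrow\quad e_{u1_E}(\ell)\lesssim(Dt)^{1/2}+\theta^{-1}.$$
If this hypothesis holds for all the lines joining $E$ to $F$, Lemma \ref{peak} gives
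\begin{equation}\label{EF}
|I(u1_E,v1_F)|\lesssim N^\nu\log N\;\big(N^{2\epsilon}t^{1/2}+N^{\epsilon-1/10}\big)^{1/8}.
\end{equation}

We now select lines $\ell_1,\ell_2,\dots$ for as long as it is possible to have
$$\mu_u(E_i)>N^{-20\epsilon},\qquad E_i:=T_\theta(\ell_i)\setminus(E_1\cup\dots\cup E_{i-1}).$$
The process stops after $J\le N^{20\epsilon}$ choices. Let $E_0$ be the rest of $U$. For $E=E_0$ and $F=U$, we can use (\ref{EF}) with $t=N^{-20\epsilon}$. This gives the bound (\ref{conv}) for $I(u1_{E_0},v)$.

For $i\ge1$, let $F_i:=T_{\theta'}(\ell_i)$. Lemma \ref{tube} with $p=\infty$ gives
$$|I(u1_{E_i},v1_{F_i})|\lesssim N^\nu\theta'.$$
A line $\ell$ joining $E_i$ to $U\setminus F_i$ makes an angle $\gtrsim\theta'$ with $\ell_i$. Thus $E_i\cap T_\theta(\ell)$ lies in a piece of $T_\theta(\ell_i)$ of length $\lesssim\theta/\theta'$. Its mass is $\lesssim D\theta^3/\theta'=N^{2\epsilon-1/10}$, and (\ref{EF}) yields
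$$|I(u1_{E_i},v1_{U\setminus F_i})|\lesssim N^{\nu+(3\epsilon-1/20)/8}\log N.$$
Both $20\epsilon-1/10$ and $20\epsilon+(3\epsilon-1/20)/8$ are smaller than $-\epsilon$. Summing over $i\le J$ completes the proof of (\ref{conv}).

\step{2-nd} Let $f\in S^0_{0,0}$ be truncated. On $U\times U$ the kernel depends only on the values of $f$ for $x\in U$. We cut off in $x$ and expand in a Fourier series $\sum_{m\in\Z^n}e^{im\cdot x}f_m(\xi)$, where $\|f_m\|_{C^1}\lesssim\langle m\rangle^{-n-1}|f|_{0,n+2}$. The kernel of the general term is $e^{im\cdot x/2}K_{f_m}(x,y)e^{im\cdot y/2}$. Hence (\ref{conv}) implies
\begin{equation}\label{S00}
\|\Gamma^AK_f\|_{\B(U)}\lesssim N^{\nu-\epsilon/2}|f|_{0,n+2}.
\end{equation}

\step{3-rd} Let $0<\rho<1$ and $|f|_{\rho,l}\le1$, with $l$ large. Decompose $f=\sum f_\lambda$, where $\lambda=1,2,4,\dots$ and $\langle\xi\rangle$ is comparable to $\lambda$ on the support of $f_\lambda$. From (\ref{S00}),
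$$\|\Gamma^AK_{f_\lambda}\|_{\B(U)}\lesssim\lambda^{(n+2)\rho}N^{\nu-\epsilon/2}.$$

For a second bound, partition $\X$ into cubes $Q$ of side $r=\lambda^{-\rho}$. The symbols $r^{-L}\partial^L_{\xi_j}f_\lambda$, $L\le n+1$, have bounded seminorms of the order required in (\ref{CV0}). So (\ref{offdiag}) with $A=0$ gives
$$\|K_{f_\lambda}\|_{\B(Q,Q+rm)}\lesssim\langle m\rangle^{-n-1}.$$
By Corollary \ref{L2}, the multiplier norm of $\Gamma^A$ on this block is $\lesssim(r\langle m\rangle)^{1/2}N^\nu$. For fixed $m$ the blocks form an orthogonal direct sum. Summing over $m$, we find
$$\|\Gamma^AK_{f_\lambda}\|_{\B(U)}\lesssim\lambda^{-\rho/2}N^\nu.$$
The smaller of the two bounds sums over $\lambda$ to $O(N^{\nu-\kappa_\infty})$, with $\kappa_\infty:=\epsilon/(4n+10)$. This proves the proposition for $p=\infty$.

\step{4-th} Let $p<\infty$ and $\|A\|_2+\|A\|_p\le1$. Split $A$ at height $H=N^{\kappa_\infty/2}$. Then $\|A^\flat\|_2+\|A^\flat\|_\infty\lesssim H$ and $\|A^\sharp\|_2\lesssim H^{1-p/2}$. We use the case $p=\infty$ for $A^\flat$, and Corollary \ref{L2} with (\ref{CV0}) for $A^\sharp$. \hfill$\blacksquare$

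\section{$\boldsymbol{L^2}$-continuity}

\begin{theorem}\label{main}
For $n\ge3$ and $2<p<\infty$ there is a number $\eta_0=\eta_0(n,p)>0$ such that the following holds. Let $A\in L^1_{\rm loc}(\X)$ be real, with $B=dA\in W^{s,p}_\ul$. Assume one of the conditions:
\begin{enumerate}
\item[a)] $n\ge2$, $1<p\le2$ and $s>(n-1)/p-1$;
\item[b)] $n\ge3$, $2<p<\infty$ and $s\ge(n-3)/2-\eta_0$.
\end{enumerate}
Then for every $f\in S^0_{\rho,\rho}$, $0\le\rho<1$, the operator $\Op^A(f)$ exists and is bounded in $L^2(\X)$. Moreover
\begin{equation}\label{ineq}
\|\Op^A(f)\|\le C\,(1+\|B\|_{s,p})^c\,|f|_{\rho,l},
\end{equation}
where $C,c,l$ depend only on $n,s,p,\rho$.
\end{theorem}

\begin{remark}\label{bounded}
Since $W^{k,\infty}\subset W^{k,p}_\ul$ for all $p$, the theorem applies to fields with $\lfloor n/2\rfloor-1$ bounded derivatives. One uses a) for $n=2$ and b) for $n\ge3$. In particular, for $n=2,3$,
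$$\|\Op^A(f)\|\le C(1+\|B\|_\infty)^c|f|_{\rho,l}.$$
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\sigma:=s+1$ and $b:=2+\|B\|_{s,p}$. In case b) we may assume that $\sigma=\nu-\eta_0$, where $\eta_0\in(0,1/2)$ will be fixed below. In the first three steps we prove that, for truncated $f$,
\begin{equation}\label{local}
\|\Lambda^AK_f\|_{\B(U)}\lesssim b^c|f|_{\rho,l}.
\end{equation}

\step{1-st} By Lemma \ref{localgauge} and (\ref{gauge}), we may suppose that $A$ is supported in $2U$ and $\|A\|_{W^{\sigma,p}}\lesssim b$. Let $A=A_1+A_2+A_4+\dots$ be a Littlewood--Paley decomposition into real terms. Here $A_1$ has spectrum in $\{|\xi|\le2\}$ and $A_N$ has frequency $N$ for $N\ge2$. We have $\|A_N\|_p\lesssim bN^{-\sigma}$. If $p>2$, then also $\|A_N\|_2\lesssim bN^{-\sigma}$, because $A$ has compact support.

Put $\Gamma_N:=\Gamma^{A_N}$ and $\Lambda_N:=\exp\{-i(\Gamma_1+\Gamma_2+\dots+\Gamma_N)\}$. Then $\Lambda_N\to\Lambda^A$ in $L^2(U\times U)$, and
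$$\Lambda_N-\Lambda_{N/2}=-i\Theta_N\Gamma_N,\qquad\Theta_N:=\int_0^1dt\;\Lambda_{N/2}\,e^{-it\Gamma_N}.$$
Therefore
\begin{equation}\label{series}
\Lambda^AK_f=\Lambda_1K_f-i\sum_{N\ge2}\Theta_N\,(\Gamma_NK_f).
\end{equation}
We shall treat $\Theta_N$ as a Schur multiplier acting on the operator $\Gamma_NK_f$.

By Bernstein's inequality, $\|\partial^\alpha A_N\|_\infty\lesssim bN^{n+|\alpha|}$. Lemma \ref{schur} b) thus gives
\begin{equation}\label{smooth}
\|\Lambda_N\|_{\M(U)}+\|\Theta_N\|_{\M(U)}\lesssim(bN)^{c_0},
\end{equation}
with $c_0$ depending only on $n$. This disposes of the first term in (\ref{series}). For dyadic $M<N$ we shall also use
\begin{equation}\label{theta}
\Theta_N=\Lambda_M\int_0^1dt\;e^{-i\Gamma_{M,N,t}},\qquad\Gamma_{M,N,t}:=t\Gamma_N+\sum_{M<N'<N}\Gamma_{N'}.
\end{equation}

\step{2-nd} In case a), Lemma \ref{Lp} gives $\|\Gamma_N\|_{\M(U)}\lesssim bN^{-\tau}$ for some $\tau>0$. Choose a dyadic $M$ comparable to $b^{1/\tau}$. Then $\|\Gamma_{M,N,t}\|_{\M(U)}\lesssim1$, so (\ref{smooth}) and (\ref{theta}) imply that $\|\Theta_N\|_{\M(U)}\lesssim b^c$ for all $N$. By (\ref{CV0}), the general term of (\ref{series}) has norm $\lesssim b^{c+1}N^{-\tau}|f|_{\rho,l}$. This proves (\ref{local}).

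\step{3-rd} In case b), let $\tau:=(n-1)(1/2-1/p)>0$. Given $N$, choose a dyadic $M\ge1$ comparable to $(bN^{\eta_0})^{1/\tau}$. Suppose that $N>M$, and partition $U$ into $O(M^n)$ sets of diameter at most $1/M$. Any two of them, $E$ and $F$, lie in a common tube of radius $1/M$. By Lemma \ref{tube},
$$\|\Gamma_{M,N,t}\|_{\M(E,F)}\lesssim\sum_{M<N'\le N}bM^{-\tau}(N')^{\eta_0}\lesssim1.$$
We exponentiate on each block and then add the blocks. This shows that $e^{-i\Gamma_{M,N,t}}$ has norm $\lesssim M^{2n}$ in $\M(U)$. Together with (\ref{smooth}), which also covers the case $N\le M$, we obtain
$$\|\Theta_N\|_{\M(U)}\lesssim(bN^{\eta_0})^{c_1},$$
where $c_1$ depends only on $n$ and $p$. On the other hand, Proposition \ref{gain} gives
$$\|\Gamma_NK_f\|_{\B(U)}\lesssim bN^{\eta_0-\kappa}|f|_{\rho,l}.$$
Fix $\eta_0$ so that $(c_1+1)\eta_0<\kappa$. Then (\ref{series}) converges geometrically and (\ref{local}) follows.

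\step{4-th} For $R\ge1$, the dilation (\ref{dil}) increases $\|B\|_{s,p}$ and $|f|_{\rho,l}$ by at most a constant times a power of $R$. Hence, for truncated $f$ and every ball $V$ of radius $R\ge1$,
\begin{equation}\label{ball}
\|\Lambda^AK_f\|_{\B(V)}\lesssim R^{c_2}b^c|f|_{\rho,l}.
\end{equation}
Partition $\X$ into unit cubes $Q$. The cubes $Q$ and $Q+m$ lie in a ball of radius $\lesssim\langle m\rangle$. We use (\ref{offdiag}) with $L>c_2+n$, and then (\ref{ball}) for $\partial^L_{\xi_j}f$. For neighbouring cubes we use (\ref{ball}) directly. This gives
$$\|\Lambda^AK_f\|_{\B(Q,Q+m)}\lesssim\langle m\rangle^{c_2-L}b^c|f|_{\rho,l+L}.$$
Summation over $m\in\Z^n$ proves (\ref{ineq}) for truncated symbols.

\step{5-th} Let $f$ be general. The operators $\Op^A(f_\epsilon)$ are uniformly bounded, so it is enough to prove their weak convergence on each ball. By (\ref{dil}) and (\ref{gauge}), we may work on $U$ in the gauge of the first step. The series (\ref{series}) for $f_\epsilon$ converges in norm, uniformly in $\epsilon$. Each of its terms converges weakly, because its multiplier is smooth and $K_{f_\epsilon}\to K_f$ as distributions. The limit therefore exists, does not depend on the cut-off, and satisfies (\ref{ineq}).
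\end{proof}

\paragraph{Example 1} In the plane, the theorem covers every bounded measurable field. Magnetic steps are included, and so are all realizations of random fields that are constant on the cells of a lattice and uniformly bounded.

\paragraph{Example 2} Still in the plane, let $B(x)=\dist(x,\Z^2)^{-a}$ with $0<a<2$. This field belongs to $L^p_\ul$ for some $p>1$. Thus the theorem allows singularities of this form whenever the local flux is finite.

\section{Optimality of the hypotheses}

The counterexamples of this section are smooth, so no question arises about the meaning of $\Op^A(f)$. Taking $w(x)=\langle x\rangle$ below, they belong to the class of potentials of polynomial growth for which the calculus of \cite{MP} is defined.

\begin{theorem}\label{sharp}
Assume one of the conditions:
\begin{enumerate}
\item[a)] $1<p<\infty$ and $s\le(n-1)/p-1$;
\item[b)] $1<p\le\infty$, $s=k\ge0$ is an integer and $n\ge2k+4$.
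\end{enumerate}
Let $w\ge1$ be any function on $\X$ that tends to infinity at infinity. There are a smooth real vector potential $A$ and a symbol $f\in S^0_{0,0}$ such that
$$\|dA\|_{s,p}\le1,\qquad|\partial^\alpha A|\le C_\alpha w\quad\text{for all }\alpha,$$
and $\Op^A(f)$ has no bounded extension to $L^2(\X)$.
\end{theorem}

We first reduce the theorem to the failure of an a priori estimate.

\begin{lemma}\label{glue}
Suppose that the conclusion of Theorem \ref{sharp} is false for some $s,p,w$. Then there are $C$ and $l$ such that
\begin{equation}\label{apriori}
\|\Op^A(f)\|\le C|f|_{0,l}
\end{equation}
for all $f\in S^0_{0,0}$ independent of $x$ and all real $A\in C_0^\infty$ with $\|dA\|_{s,p}\le1/C$.
\end{lemma}

\begin{proof}
Otherwise, for each $j\ge1$ we can find $A_j$, $f_j$ and unit vectors $u_j,v_j\in C_0^\infty$ with
$$\|dA_j\|_{s,p}\le2^{-j},\qquad|f_j|_{0,j}\le1,\qquad|(\Op^{A_j}(f_j)u_j,v_j)|\ge j.$$
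Let $V_j$ be a ball of radius at least $1$ containing the supports of $A_j,u_j,v_j$. By translating, we arrange that the doubled balls are disjoint and tend to infinity, and that $w\ge\|A_j\|_{C^j}$ on $V_j$.

Take cut-offs $\chi_j$ equal to $1$ on $V_j$, supported in the doubled balls, with uniformly bounded derivatives of each order. Set $A:=\sum A_j$ and $f(x,\xi):=\sum\chi_j(x)f_j(\xi)$. Then $f\in S^0_{0,0}$ and $A$ has the stated bounds. Since $V_j$ is convex, the kernels of $\Op^A(f)$ and $\Op^{A_j}(f_j)$ agree on $V_j\times V_j$. So $\Op^A(f)$ is unbounded, contrary to the assumption.
\end{proof}

\subsection{Potentials concentrated near segments}

\begin{proof}[Proof of Theorem \ref{sharp} a)]
Let $\sigma:=(n-1)/p$. Then $\|dA\|_{s,p}\lesssim\|A\|_{W^{\sigma,p}}$. Evaluation at a point is unbounded on $W^{\sigma,p}(\R^{n-1})$, because the Bessel kernel of order $\sigma$ does not belong to $L^{p'}$. Hence there are real $h\in C_0^\infty(\R^{n-1})$ with $h(0)=1$, supported in any prescribed neighbourhood of $0$ and of arbitrarily small norm.

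For fixed $g\in C_0^\infty(\R)$, the map $h\mapsto g\otimes h$ is bounded from $W^{\sigma,p}(\R^{n-1})$ to $W^{\sigma,p}(\R^n)$, by interpolation between integer orders. Consider the potentials $g(t)h(x')dt$ with $\int g=\pi$, in coordinates adapted to a given segment. They have circulation $\pi$ along the segment. They can be supported in any neighbourhood of a given interior point of it, with arbitrarily small $W^{\sigma,p}$ norm.

Let $L$ be a power of two. The Rudin--Shapiro construction \cite{Ru} provides signs $\epsilon_m$, $-L\le m<L$, such that $|\sum\epsilon_me^{imt}|\le2\sqrt L$ for all real $t$. Set
$$f(\xi):=L^{-1/2}\sum_m\epsilon_me^{iw_m\cdot\xi},\qquad w_m:=e_1+\frac mLe_2.$$
By Bernstein's inequality, $|f|_{0,l}\le2$ for every $l$. Moreover
$$[\Op^A(f)u](x)=L^{-1/2}\sum_m\epsilon_m\Lambda^A(x,x+w_m)u(x+w_m).$$

Consider the points $x_i:=(i/L)e_2$ and $y_j:=e_1+(j/L)e_2$, $1\le i,j\le L$. Two of the segments $[x_i,y_j]$ have at most one common point, so each has an interior point that lies on no other. Adding potentials of the type above, we find $A\in C_0^\infty$ of arbitrarily small norm such that
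$$\Lambda^A(x_i,y_j)=\epsilon_{j-i}\quad\text{for all }i,j.$$
Let $\phi$ be a real unit vector supported near $0$, and set $u:=L^{-1/2}\sum\phi(\cdot-y_j)$, $v:=L^{-1/2}\sum\phi(\cdot-x_i)$. When the support of $\phi$ shrinks to $0$, these are unit vectors and
$$(\Op^A(f)u,v)\longrightarrow L^{-3/2}\sum_{i,j}\epsilon_{j-i}^2=L^{1/2}.$$
Since $L$ is arbitrary, (\ref{apriori}) cannot hold.
\end{proof}

\subsection{Periodic potentials}

\begin{proof}[Proof of Theorem \ref{sharp} b)]
Since $\|\cdot\|_{k,p}\lesssim\|\cdot\|_{k,\infty}$, it is enough to disprove (\ref{apriori}) for $p=\infty$. Assume that it holds.

\step{1-st} We linearize. Cutting off on large balls, we extend (\ref{apriori}) to potentials with all derivatives bounded and with $\|dA\|_{k,\infty}$ small enough. Let $A$ be real and smooth, with all derivatives bounded and $\|A\|_{C^{k+1}}\le1$. By (\ref{dil}), $\Op^{\tau A}(f)$ is unitarily equivalent to the operator with potential $\tau R^{-1}A(\cdot/R)$ and symbol $f(R\,\cdot)$. Taking for $R$ a large multiple of $\langle\tau\rangle^{1/2}$, we get
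$$\|\Op^{\tau A}(f)\|\lesssim\langle\tau\rangle^{l/2}|f|_{0,l},\qquad\tau\in\R.$$

Suppose that $\check f$ is supported in $U$. Then $|\Gamma^A|\le1$ on the support of $K_f$. Choose a Schwartz function $\psi$ with $\hat\psi(t)=t$ for $|t|\le2$. We have $\Gamma^AK_f=\int\psi(\tau)\Lambda^{\tau A}K_f\,d\tau$. By linearity it follows, for complex $A$ as well, that
\begin{equation}\label{linear}
\|\Gamma^AK_f\|_{\B(\X)}\lesssim\|A\|_{C^{k+1}}|f|_{0,l}.
\end{equation}

\step{2-nd} Fix a Schwartz function $\phi_0\ge0$ with $\phi_0(0)>0$ and $\check\phi_0$ supported in $U$. Put $\phi(\xi):=\xi_1\phi_0(\xi)$. For $\beta\in[0,\pi]^n$, let
$$q(m):=\sum_j\beta_jm_j^2,\qquad f(\xi):=\sum_{m\in\Z^n}e^{-2iq(m)}\phi(\xi-m).$$
The seminorms of $f$ are bounded uniformly in $\beta$, and $\check f$ is supported in $U$.

Take $A(x)=a(2x)e_1$, where $a(x)=\sum a_me^{im\cdot x}$ is a trigonometric polynomial. The operator $T$ in (\ref{linear}) commutes with translations by $2\pi\Z^n$, and its kernel is supported in $|x-y|\le1$. By truncating periodic functions to large cubes, we see that $T$ satisfies the same bound on the torus $\mathbb T^n=(\R/2\pi\Z)^n$, which we endow with normalized measure. We test it on the unit vectors
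$$u_\pm(x):=(\#\Omega)^{-1/2}\sum_{\xi\in\Omega}e^{\pm iq(\xi)}e^{i\xi\cdot x},\qquad\Omega:=\Z^n\cap[-R,R]^n.$$
By (\ref{fourier}), up to an error that vanishes for $R\to\infty$, $i(Tu_+,u_-)$ equals
$$\sum_{m,m'}a_m\int_0^1\partial_1\phi(2tm-m')\,dt\ \cdot\frac1{\#\Omega}\sum_{\xi\in\Omega}e^{i[q(\xi)+q(\xi+2m)-2q(\xi+m')]}.$$
The expression in square brackets is $4\sum_j\beta_j\xi_j(m_j-m_j')+4q(m)-2q(m')$. If all the $\beta_j/\pi$ are irrational, only the terms with $m'=m$ survive in the limit. Thus, for almost every $\beta$ and with a constant independent of $\beta$,
\begin{equation}\label{functional}
\Big|\sum_ma_me^{2iq(m)}c_m\Big|\lesssim\|a\|_{C^{k+1}},\qquad c_m:=\frac12\int_{-1}^1\partial_1\phi(tm)\,dt.
\end{equation}
We have $\int_\R\partial_1\phi(te_2)dt=\int_\R\phi_0(te_2)dt>0$. By continuity, $|c_m|\gtrsim|m|^{-1}$ for all large $m$ in an open cone around $e_2$.

\step{3-rd} By the Hahn--Banach theorem, (\ref{functional}) implies that
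$$e^{2iq(m)}c_m=\sum_{|\alpha|\le k+1}m^\alpha\hat\mu_\alpha(m),$$
where the $\mu_\alpha$ are measures on $\mathbb T^n$ of total variation $\lesssim1$. Set
$$V(\beta,x):=\sum_mb_me^{2iq(m)}e^{im\cdot x},\qquad b_m:=\chi(m/R)\langle m\rangle^{-k-1}c_m.$$
The polynomials $\sum\chi(m/R)\hat\mu_\alpha(m)e^{im\cdot x}$ are bounded in $L^1$. The Mikhlin multipliers $m^\alpha\langle m\rangle^{-k-1}$ are of weak type $(1,1)$, hence bounded from $L^1(\mathbb T^n)$ to $L^{1/2}(\mathbb T^n)$. Taking norms on the probability space $[0,\pi]^n\times\mathbb T^n$, we conclude that $\|V\|_{1/2}\lesssim1$, uniformly in $R$.

On the other hand, $m_j+m_j'$ and $m_j^2+(m'_j)^2$ determine the unordered pair $\{m_j,m'_j\}$. So each character occurs at most $2^n$ times in the expansion of $V^2$, and $\|V\|_4^4\le2^n\|V\|_2^4$. H\"older's inequality $\|V\|_2\le\|V\|_{1/2}^{1/7}\|V\|_4^{6/7}$ then gives
$$\sum_m|b_m|^2=\|V\|_2^2\lesssim1.$$
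Letting $R\to\infty$, we find that $|m|^{-2k-4}$ is summable over the nonzero lattice points of an open cone. This is false when $n\ge2k+4$.
\end{proof}

\subsection{Conclusions}

Theorems \ref{main} and \ref{sharp}, together with the inclusions between the spaces $W^{s,p}_\ul$, give the classification announced in the Introduction.

\begin{corollary}\label{classif}
\begin{enumerate}
\item[a)] For $1<p\le2$ and $s\in\R$, the space $W^{s,p}_\ul$ is admissible if and only if $s>(n-1)/p-1$.
\item[b)] For $2<p\le\infty$ and an integer $k\ge0$, the space $W^{k,p}_\ul$ is admissible if and only if $k\ge\lfloor n/2\rfloor-1$.
\end{enumerate}
In particular, the magnetic Calder\'on--Vaillancourt theorem holds for all bounded magnetic fields if and only if $n\le3$.
\end{corollary}

\begin{remark}
The function $w$ in Theorem \ref{sharp} may grow as slowly as one wishes. Hence, in every dimension $n\ge2$, the theorem of \cite{IMP} becomes false if the bounds on $B$ and its derivatives are merely replaced by $|\partial^\alpha B|\le C_\alpha w$. In particular it does not extend to all smooth fields of polynomial growth.
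\end{remark}

\begin{remark}\label{open}
Two questions are not answered here. First, for $p>2$ we do not know the optimal non-integer index $s$. When $n\ge3$, Theorem \ref{main} shows that it is strictly smaller than $(n-3)/2$, and Theorem \ref{sharp} bounds it from below. Second, the counterexamples use the class $S^0_{0,0}$. We have not determined the weakest hypothesis on $B$ for a single fixed $\rho>0$.
\end{remark}

\end{document}
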